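# The Orbit Problem for Linear Dynamical Systems with Complex Parameters

Claude

*Autonomous unpublished manuscript*

**Abstract.** Baier et al. showed that the parametric Orbit Problem is decidable for one real parameter and Skolem-hard for two. We show that, over the complex numbers, the Skolem Problem is the only obstacle in two cases: when there are two parameters, and when there are arbitrarily many but the eigenvalues depend on only one. In both cases reachability is decidable with an oracle for the Skolem Problem.

For any number of complex parameters and any Jordan structure, we prove unconditionally that the times at which the target can be reached form an ultimately periodic set, whose periodic part is computable. In particular, it is decidable whether there are infinitely many such times.

## 1 Introduction

Kannan and Lipton [12] gave an algorithm that decides whether $M^nu=v$ for some $n$, given a rational matrix $M$ and vectors $u,v$. Baier et al. [4] let $M,u,v$ depend algebraically on real parameters. They decided the problem for one parameter. For two, they gave a reduction from the Skolem Problem at order five; this problem asks whether a linear recurrence sequence has a zero. Their work leaves open whether parameters create difficulties beyond the Skolem Problem, and whether the times at which the target is reached have any structure. We study both questions for complex parameters.

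**Problem 1 (Complex Parametric Orbit Problem).** Let $\mathcal S\subseteq\mathbb C^{d\times d}\times\mathbb C^d\times\mathbb C^d$ be a constructible set defined over $\overline{\mathbb Q}$. Call $n\in\mathbb N$ a *hitting time* if $M^nu=v$ for some $(M,u,v)\in\mathcal S$. Given $\mathcal S$, does a hitting time exist?

An instance has $\ell$ *parameters* if $\dim\mathcal S\le\ell$. The formulation covers entries that are algebraic functions of $\ell$ complex variables (with all branches allowed), polynomial constraints on these variables, and algebraic sets of initial and target vectors. Our first result is a converse to Skolem-hardness.

**Theorem 2.**

(a) *With two parameters, Problem 1 is Turing equivalent to the Skolem Problem for sequences $P(\alpha^n,\beta^n,\gamma^n)$ and $P(n,\alpha^n,\beta^n)$, where $P$ is a polynomial and all data are algebraic.*

(b) *With arbitrarily many parameters, but with the characteristic polynomial of $M$ ranging over a set of dimension at most one, Problem 1 is Turing equivalent to the Skolem Problem.*

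The second result has no restrictions and uses no oracle.

**Theorem 3.** *Given any instance of Problem 1, one can compute a finite union of residue classes that differs from the set of hitting times by a finite set.*

For a constant matrix and a hyperplane of targets, this is the Skolem–Mahler–Lech theorem. We do not compute the finite set, since that would solve the Skolem Problem. Whether Problem 1 in full generality reduces to the Skolem Problem is left open.

Theorem 3 is false for real parameters. If $M$ is a rotation of infinite order through $\theta$, $u=(1,0)$ and $v=(s_1^2,s_2)$, then the hitting times are the $n$ with $\cos n\theta\ge0$. For a real instance, our algorithms can still certify safety through its complexification.

The Jordan normal form turns the problem into asking whether $(n,y,y^n)$ lies on a given variety for some tuple $y$. We treat $n$ as an infinitely large integer and prove, for multiplicatively independent $y_1,\dots,y_e$, that
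$$\operatorname{td}\mathbb Q(n,y_1,\dots,y_e,y_1^n,\dots,y_e^n)\ \ge\ e+1. \tag{1}$$
Thus overdetermined systems have no unexpected solutions. We then show that the remaining systems have solutions for all large $n$. Exactly one step in the proof of (1) is ineffective. In the situations of Theorem 2, the Skolem oracle can replace it.

#### Related work

The one-parameter algorithm of [4] uses the theorem of Bombieri, Masser and Zannier on curves [7]. Ostafe and Shparlinski [17] treat zeros of one-parameter recurrences outside a set of parameters of bounded height, using work of Amoroso, Masser and Zannier [2].

Xie asked whether $\{n:f^n(X)\cap Y\neq\emptyset\}$ is ultimately periodic for an endomorphism $f$ and subvarieties $X,Y$ of small dimension. Yang and Zhong [19] prove this for automorphisms coming from an algebraic group action, and record a counterexample of Lee and Nam in general. Bell [6] shows that emptiness is undecidable, already for maps $(t,s,x)\mapsto(t+1,s,M(t,s)x)$. Theorem 3 gives a positive answer over $\overline{\mathbb Q}$ for all maps $(s,x)\mapsto(s,M(s)x)$.

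Inequality (1) and the predimension in Section 7 are modelled on Zilber's work on raising to powers [22]; see also [5]. Without the entry $n$, inequality (1) is predicted by the Zilber–Pink conjecture for tori, which we do not assume. Our height arguments descend from those of Vojta, Faltings, Rémond and Habegger [10, 11, 18].

The closest work to Sections 5 and 6 is OpenAI's proof of the abelian Zilber–Pink conjecture [16]. Four devices used here appear there:

- the separation of heights into scales;
- the repetition of slower coordinates in faster factors;
- the degeneration of Ax's subgroup to a product;
- the combination of small sections with the product theorem.

We obtain arithmetic positivity differently, by toric degeneration. We must also handle $n$ as a coefficient and isolate the ineffective step. Section 7 is related to a theorem of Dill and Gallinaro [9], whose non-degeneracy hypothesis fails for our varieties in general.

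## 2 Preliminaries

We write $\operatorname{td}$ for transcendence degree. The *locus* of a point over an algebraically closed field is the smallest variety over that field containing it. A *coset* is a translate of a proper subtorus.

### 2.1 Characters and logarithmic forms

The character space of $G=\mathbb G_m^N$ is $\Lambda=\mathbb Q^N$. We write $z^\chi$ or $\chi(z)$ for values of characters, and pass to integer multiples without comment. A *rational* subspace is a subspace of $\Lambda$, or its extension of scalars.

Let $W\subseteq G$ be irreducible over an algebraically closed field $B$ of characteristic zero. For a subspace $R\subseteq B^N$, let $\operatorname{rk}_W(R)$ be the dimension over $B(W)$ of the span of the forms
$$d\log\rho=\sum_i\rho_i\,dz_i/z_i\qquad(\rho\in R).$$
If $R$ is rational, this is the transcendence degree of its characters on $W$.

**Lemma 4** (Ax [3, proof of Theorem 3]). *Let $\mathcal D$ be a set of derivations of a field $E$ of characteristic zero, with field of constants $E_0$. Let $z_1,\dots,z_N\in E^\times$ be multiplicatively independent modulo $E_0^\times$. Let $R\subseteq E_0^N$ be a subspace with $\sum_i\rho_i\,\partial z_i/z_i=0$ for all $\rho\in R$ and $\partial\in\mathcal D$. Then the forms $d\log\rho$ span a subspace of $\Omega_{E/E_0}$ of dimension $\dim R$. Hence*
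$$\operatorname{td}(z/E_0)\ge\dim R+\operatorname{rank}(\partial z_i/z_i)_{\partial,i}.$$

**Lemma 5.** *As $\Lambda'$ ranges over the rational subspaces,*
$$\operatorname{rk}_W(R)=\min_{\Lambda'}\big(\operatorname{rk}_W(\Lambda')+\dim R-\dim(R\cap\Lambda')\big).$$
*If $W=\prod W_j\subseteq\prod G_j$ and $R$ is rational, it suffices to consider* graded *subspaces $\Lambda'=\bigoplus\Lambda'_j$.*

*Proof.* The inequality $\le$ is clear. Let $\mathcal D$ consist of the $B$-derivations of $E=B(W)$ annihilated by $d\log R$. Let $E_0$ be their constants, and let $\Lambda'$ consist of the characters in $E_0$. The span of $d\log R$ is the annihilator of $\mathcal D$, so it contains $dE_0$. By Lemma 4, its image in $\Omega_{E/E_0}$ has dimension $\dim R-\dim(R\cap\Lambda')$. Since $\operatorname{td}(E_0/B)\ge\operatorname{rk}_W(\Lambda')$, the formula follows.

For a product, let a scalar $s$ act on the $j$th character space by $s^j$. This action preserves $\operatorname{rk}_W$. Apply the formula to $sR$, with $s$ transcendental, to obtain $\Lambda'$. The limit $\Lambda''$ of $\tau^{-1}\Lambda'$ as $\tau\to0$ is rational and graded. Semicontinuity gives $\operatorname{rk}_W(\Lambda'')\le\operatorname{rk}_W(\Lambda')$ and $\dim(R\cap\Lambda'')\ge\dim(sR\cap\Lambda')$. ∎

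### 2.2 Limit tori

Let $\dim W=d$. A subtorus $T$ is a *limit torus* of $W$ if a translate of $T$ is a component of $\lim_{a\to0}\lambda(a)W$ for some one-parameter subgroup $\lambda$. We use two standard facts; see [13, Chapter 3].

**(L1)** Let $\nu$ be a valuation of $B(W)$, trivial on $B$, whose values on characters have rational rank $d$. Then the characters of value zero are the annihilator of a limit torus.

If characters $\psi_1,\dots,\psi_d$ are algebraically independent on $W$, any extension of the lexicographic valuation of $B(\psi)$ is such a $\nu$. Hence $\psi$ is an isogeny on some limit torus. If $W$ is a product, restricting $\nu$ to the factors shows that this torus can be taken to be a product of limit tori.

**(L2)** If $W_0$ is a component of $\lim\lambda(a)W$ and $\varphi$ is a homomorphism of tori, then $\lim\varphi(\lambda(a))\varphi_*W\ge\varphi_*W_0$ as cycles. This holds because isolated intersection points persist under deformation. In particular $\deg(\varphi|_W)\ge\deg(\varphi|_T)$ when $\varphi$ maps to $\mathbb G_m^d$.

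### 2.3 Nonstandard numbers and heights

To obtain algorithms from limiting arguments, we work in models of a fixed theory. Let $\mathsf T$ be a finite fragment of ZFC large enough to prove the results that we quote. By reflection, $\mathsf T$ has a transitive model. So any arithmetical sentence provable from $\mathsf T$ and true arithmetical sentences is true.

A *universe* is an $\aleph_1$-saturated model of $\mathsf T$. We write $\mathbb K\supset\overline{\mathbb Q}$ for its field of algebraic numbers, $h$ for the Weil height, and $n$ for an infinite natural number. The height of a tuple is the sum of the heights of its entries. The symbols $O$, $\asymp$ and $\gtrsim$ hide standard positive constants, and $a=o(b)$ means that $a/b$ is infinitesimal.

Varieties, characters, multiplicative independence and transcendence degrees have their ordinary meaning over the field $\mathbb K$. In particular, varieties have standard degree. Quoted theorems are applied inside the universe. Their constants are explicit in the degrees and dimensions, and hence standard. The same holds for the classical bounds that make dimension, irreducibility and limits of varieties definable.

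The following subfields of $\mathbb K$ are algebraically closed:

- $\mathbb K_{O(H)}$, the elements of height $O(H)$, for $H\ge1$;
- $\mathbb K_{o(H)}$, the elements of height $o(H)$, for infinite $H$;
- $\mathbb F$, the elements whose degree, computed in the universe, is standard.

The field $\mathbb F$ is closed under $n$th powers. By Northcott's theorem, $\mathbb F\cap\mathbb K_{O(1)}=\overline{\mathbb Q}$.

A tuple $(n,y)$ is *repeatable* if there are tuples $(n_i,y_i)$, $i\ge1$, of the same first-order type, with $n_{i+1}>n_i^k$ for all standard $k$. By saturation, this holds if every formula of the type is satisfied with arbitrarily large $n$. In a nonprincipal ultrapower of a transitive model, every tuple $(n,y)$ is repeatable.

A *Skolem axiom* is a true sentence of the form
$$P(n,\alpha_1^n,\dots,\alpha_g^n)\neq0\quad\text{for all }n>N,$$
with algebraic data. If $P\ne0$ and the $\alpha_i$ are multiplicatively independent, such an $N$ exists by the Skolem–Mahler–Lech theorem. A Skolem oracle, applied to shifted sequences, enumerates these axioms. Sequences over $\overline{\mathbb Q}$ reduce to rational ones by taking norms.

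## 3 The Problem is Skolem-hard

**Proposition 6.** *In both parts of Theorem 2, the stated Skolem Problem reduces to the stated case of Problem 1.*

*Proof.* For (b), take a constant matrix, a constant initial vector and a hyperplane of targets.

For $P(\alpha^n,\beta^n,\gamma^n)$, take $M=\operatorname{diag}(\alpha,\beta,\gamma)$, $u=(1,1,1)$, and let $v$ range over the surface $P=0$. For $P(n,\alpha^n,\beta^n)$, take $M=\operatorname{diag}(\alpha,\beta)\oplus\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$, $u=(1,1,0,1)$, and $v=(x_1,x_2,t,1)$ with $P(t,x_1,x_2)=0$. ∎

The order-five instances in [4] have roots $\lambda_1,\bar\lambda_1,\lambda_2,\bar\lambda_2,1$ with $\lambda_1\bar\lambda_1=\lambda_2\bar\lambda_2$. After multiplication by $\lambda_2^n$ they have the first of these two shapes.

## 4 Reachability: Overview of proof

Both theorems rest on two lemmas. The first is proved in Sections 5 and 6.

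**Lemma 7.** *Let $y\in(\mathbb K^\times)^e$ be multiplicatively independent. Inequality (1) holds in each of the following cases:*

(i) *$(n,y)$ is repeatable;*

(ii) *$\operatorname{td}(y)\le1$, and the universe satisfies the Skolem axioms;*

(iii) *$\operatorname{td}(y,y^n)\le2$, and the universe satisfies the Skolem axioms for the two shapes in Theorem 2(a).*

Each hypothesis is inherited by tuples of monomials in $y$.

Let $V\subseteq\mathbb G_m\times\mathbb G_m^e\times\mathbb G_m^e$ be irreducible over $\overline{\mathbb Q}$, with coordinates $(t,y,x)$. Call $V$ *transversal* if no nontrivial monomial in $y$ is identically $1$ on $V$, and
$$dt\wedge\bigwedge_{i=1}^e\Big(\frac{dx_i}{x_i}-t\,\frac{dy_i}{y_i}\Big)\neq0\quad\text{on }V.$$
Both conditions are decidable; for the first, see [4, Section 2.2]. The second lemma is proved in Section 7.

**Lemma 8.** *If $V$ is transversal, then every dense open subset of $V$ contains a point $(n,y,y^n)$ for every sufficiently large $n\in\mathbb N$.*

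### 4.1 The Jordan normal form

Any single $n$ can be tested by quantifier elimination, so assume $n\ge d$. Let $y_1,\dots,y_e$ be the distinct nonzero eigenvalues of $M$ for which the component $u_i$ of $u$ in the generalised eigenspace is nonzero. Then $M^nu=v$ is the equation
$$v=\sum_i x_i\sum_{k<d}\binom tk y_i^{-k}(M-y_i)^ku_i$$
with $t=n$ and $x=y^n$. Eliminating $(M,u,v)\in\mathcal S$ gives constructible sets $Z_e$, for $e\le d$, such that $n$ is a hitting time exactly when $(n,y,y^n)\in Z_e$ for some $e$ and $y$.

Each $x_i$ is determined by $(M,u,v)$ and $y_i$: apply the largest power of $M-y_i$ that does not kill $u_i$. So every point of $Z_e(\mathbb K)$ has $\operatorname{td}(y,x)\le2$ in case (a) of Theorem 2, and $\operatorname{td}(y)\le1$ in case (b).

### 4.2 Certificates

A *certificate* for the class $r\bmod m$ consists of a tuple $\zeta$ of $m$th roots of unity, an integer matrix $A$ and a transversal variety $V$. We require that
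$$(t,y,x)\mapsto(t,\zeta y^A,\zeta^rx^A)$$
send the generic point of $V$ into some $Z_e$. Certificates can be enumerated. By Lemma 8, all large members of a certified class are hitting times.

**Lemma 9.** *Suppose that $(n,y,y^n)\in Z_e(\mathbb K)$, and that (1) holds for all multiplicatively independent tuples of monomials in $y$. Then $n$ lies in a certified class.*

*Proof.* Write $y=\zeta y'^A$, with $\zeta$ torsion and $y'$ a multiplicatively independent tuple of monomials in $y$. It suffices to show that the locus of $(n,y',y'^n)$ over $\overline{\mathbb Q}$ is transversal.

Let $W$ be the locus of $(y',y'^n)$ over $\overline{\mathbb Q(n)}$. For a rational vector $\chi$, let $y_\chi$ and $x_\chi$ be the corresponding characters of the two blocks. Let $R$ be spanned by the vectors $\rho_\chi=x_\chi-ny_\chi$. We need $\operatorname{rk}_W(R)=\dim R$.

Take a maximal $\Lambda'$ attaining the minimum in Lemma 5. If $x_\chi\in\Lambda'$ then $y_\chi\in\Lambda'$. Otherwise, adjoining $y_\chi$ would enlarge $R\cap\Lambda'$ and raise $\operatorname{rk}_W(\Lambda')$ by at most one.

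Put $D=\{\chi:x_\chi\in\Lambda'\}$. The coefficients of $\sum_an^a\rho_{\chi_a}$, as a polynomial in the transcendental $n$, are $x_{\chi_0},\ x_{\chi_1}-y_{\chi_0},\dots$. If they all lie in $\Lambda'$, then by induction every $\chi_a$ lies in $D$. So $\dim(R\cap\Lambda')=\dim D$. Inequality (1) gives $\operatorname{rk}_W(\Lambda')\ge\dim D$, as required. ∎

### 4.3 The algorithms

*Proof of Theorem 3.* Search for a finite union $U$ of certified classes, together with a proof in $\mathsf T$ that only finitely many hitting times lie outside $U$. Any such $U$ is a correct output.

Suppose that the search fails. By compactness there is a universe in which, for every such union $U$, there are arbitrarily large hitting times outside $U$. For some $e$, the conditions "$(n,y,y^n)\in Z_e$ and $n\notin U$" therefore extend to a complete type, each formula of which is satisfied with arbitrarily large $n$. A realisation of this type is repeatable. Lemmas 7(i) and 9 place $n$ in a certified class, a contradiction. ∎

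*Proof of Theorem 2.* Proposition 6 gives one reduction. For the other, search in parallel for a hitting time, and for a proof that none exists from $\mathsf T$ and the relevant Skolem axioms. Either answer is correct.

Suppose that neither search ends. Then there is no standard hitting time, but some universe satisfying these axioms contains a hitting time, necessarily infinite. By Lemma 7(ii) or (iii) and Lemma 9, a certificate exists. So there are standard hitting times, a contradiction. ∎

## 5 The case of bounded degree

### 5.1 A height inequality

Let $Y=Y_0\times\dots\times Y_m$, where $Y_j\subseteq G_j$ is irreducible of dimension $d_j\ge1$, and put $d=\sum d_j$. Let $w_j$ be positive integers of the universe with $w_{j+1}=o(w_j)$. Let $\mathfrak h\ge w_0$ be such that $Y_j$ is defined over $\mathbb K_{O(\mathfrak h/w_j)}$ for each $j$.

Given characters $\psi_i=(\psi_{ij})_j$ of $\prod G_j$, put
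$$\varphi_i(P)=\prod_j\psi_{ij}(P_j)^{w_j},\qquad h_\varphi(P)=\sum_ih(\varphi_i(P)),\qquad h_w(P)=\sum_jw_jh(P_j).$$

**Proposition 10.** *In each of the following cases there are dense open sets $Y_j^\circ\subseteq Y_j$, defined over $\mathbb K_{O(\mathfrak h/w_j)}$, such that the stated bound holds for all $P\in\prod Y_j^\circ$.*

(a) *If $\psi_1,\dots,\psi_d$ are algebraically independent on $Y$, then $h_w(P)=O(h_\varphi(P)+\mathfrak h)$.*

(b) *Suppose that $\mathfrak h=w_0$ and that $Y_0$ lies in no coset. Suppose that $\psi_0,\dots,\psi_d$ are algebraically independent on $S\times Y$, where $S\subseteq G_0$ is a one-dimensional subtorus acting by multiplication. Then $h_\varphi(P)\gtrsim\mathfrak h$.*

The proof is in Appendix A.

**Lemma 11.** *Let $H_1,\dots,H_m$ be infinite integers of distinct orders of magnitude, with $m\ge1$. Let $x_j$ be a point of a nontrivial torus $G_j$, with $h(x_j^\chi)\asymp H_j$ for all $\chi\neq0$. Let $\bar R$ be a rational space of characters $\psi=(\psi_j)$ satisfying*
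$$h\Big(\prod_j\psi_j(x_j)^{1/H_j}\Big)=o(1).\tag{2}$$
*Then $\dim\bar R<\sum_j\operatorname{td}(x_j/\mathbb K_{o(H_j)})$.*

*Proof.* Let $X_j$ be the locus of $x_j$ over $\mathbb K_{o(H_j)}$; it has positive dimension. Put $X=\prod X_j$. If the lemma fails, there is a minimal nonzero graded subspace $\Lambda'$ with $\operatorname{rk}_X(\Lambda')\le\dim(\bar R\cap\Lambda')$. After projecting, we may assume that it is the whole character space. Lemma 5 then gives $\operatorname{rk}_X(\bar R)=\dim X$.

Choose $\dim X$ elements of $\bar R$ that are algebraically independent on $X$. Put $Q=\prod H_j$ and $w_j=Q/H_j$. We may take $\mathfrak h=o(Q)$. Since $x_j$ is generic over $\mathbb K_{o(H_j)}$, Proposition 10(a) applies to $x$. But $h_w(x)\asymp Q$ and $h_\varphi(x)=o(Q)$, a contradiction. ∎

### 5.2 Chains of heights

Let $D\subseteq\Lambda$ be finite-dimensional subspaces of $\mathbb K^\times\otimes\mathbb Q$ such that $\Lambda$ contains the $n$th powers of the elements of $D$. The *scale* of $\chi\neq0$ is the order of magnitude of $1+h(\chi)$. Only finitely many scales occur.

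Write $\Lambda_{\le H}$ and $\Lambda_{<H}$ for the elements of height $O(H)$ and $o(H)$, with the convention $\Lambda_{<1}=0$. Put $\Lambda_H=\Lambda_{\le H}/\Lambda_{<H}$, and define $D_H\subseteq\Lambda_H$ in the same way. Let $x_H$ be a lift of a basis of $\Lambda_H$.

Two scales belong to the same *chain* if their ratio has the order of magnitude of an integer power of $n$. We choose representatives for which the ratio is exactly such a power. The *main chain* is $1,n,n^2,\dots$. The *excess* of a chain is
$$\sum_{H\text{ in the chain}}\big(\operatorname{td}(\Lambda_{\le H}/\Lambda_{<H})-\dim D_H\big).$$

The *leading form* of $\chi\in D_H$ is the pair $(-[\chi],[\chi^n])\in\Lambda_H\oplus\Lambda_{nH}$. Leading forms satisfy (2) for the points $x_H$. Those belonging to a chain span a space of dimension $\sum\dim D_H$, as one sees from their components of lowest scale.

**Lemma 12.** *The excesses of the chains sum to $\operatorname{td}(\Lambda)-\dim D$. Every chain that occurs, other than the main chain, has excess at least $1$.*

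*Proof.* The first statement is additivity in a tower. The second is Lemma 11, because $\Lambda_{<H}\subseteq\mathbb K_{o(H)}$ for infinite $H$. ∎

### 5.3 Points of standard degree

**Lemma 13.** *Lemma 7 holds when $y\in\mathbb F^e$.*

*Proof.* (i) Let $D$ be spanned by $y$, and $\Lambda$ by $n,y,y^n$. The scale $\log n$ of $n$ is not in the main chain. By Lemma 12, it suffices to show that the main chain has nonnegative excess.

Let $\bar R$ be the space of its leading forms, and put $r=\dim\bar R$. The elements of scale $1$ are standard algebraic numbers. So a negative excess means that
$$\sum_{a\ge1}\operatorname{td}(\Lambda_{\le n^a}/\Lambda_{<n^a})\le r-1.$$
No nonzero element of $\bar R$ is supported at scale $1$, because a standard number of infinitesimal height is a root of unity.

Take $M=r+1$ repetitions $(n_i,y_i)$. The scales $n_i^a$, for $a\ge1$, have distinct orders of magnitude. For $\psi\in\bar R$, subtract its first copy from its $i$th copy. The components of scale $1$ are the same standard number, so they cancel. We obtain a space of dimension $(M-1)r$ that satisfies (2) and involves only infinite scales. Lemma 11 gives $(M-1)r<M(r-1)$, which is false. This is the ineffective step.

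(ii) After a monomial change, $y=(\alpha,y')$, where $\alpha\in\overline{\mathbb Q}^{\,g}$ and $y'$ is multiplicatively independent modulo $\overline{\mathbb Q}^\times$. By the Skolem axioms, $\operatorname{td}(n,\alpha^n)=g+1$.

Suppose that $y'$ is nonempty. Its nontrivial monomials are algebraic over one another, so their heights have a common order of magnitude $H$. By Northcott's theorem $H$ is infinite. Apply Lemma 11 to $y'$ and $y'^n$, at scales $H$ and $nH$:
$$e-g<1+\operatorname{td}(y'^n/\mathbb K_{o(nH)}).$$
Since $n$ and $\alpha^n$ lie in $\mathbb K_{o(nH)}$, inequality (1) follows.

(iii) If $\operatorname{td}(y)=2$, then $y^n$ is algebraic over $\mathbb Q(y)$. Thus $nh(y)=O(1+h(y))$, so $h(y)$ is finite and $y\in\overline{\mathbb Q}^{\,e}$, a contradiction.

Hence $\operatorname{td}(y)\le1$, and we argue as in (ii). Since $\operatorname{td}(\alpha^n)\le2$, the axioms for the first shape force $g\le2$. Those for the second shape then give $\operatorname{td}(n,\alpha^n)=g+1$. ∎

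## 6 The case of unbounded degree

The next lemma holds in every universe.

**Lemma 14.** *If $y\in(\mathbb K^\times)^e$ is multiplicatively independent modulo $\mathbb F^\times$, then $\operatorname{td}(y,y^n/\mathbb F)\ge e$.*

Lemma 7 follows. After a monomial change, $y=(y',y'')$, with $y'$ in $\mathbb F$ and $y''$ independent modulo $\mathbb F^\times$. Since $n,y',y'^n$ lie in $\mathbb F$, the bounds of Lemmas 13 and 14 add.

*Proof of Lemma 14.* Let $z$ be a basis of the group generated by $y,y^n$ modulo $\mathbb F^\times$. Its locus $V$ over $\mathbb F$ lies in no coset. Let $\Lambda$ be the character space, and let $D\subseteq\Lambda$ be the $e$-dimensional subspace given by $y$. There is a linear map $\sigma:D\to\Lambda$ with $(z^\chi)^n/z^{\sigma\chi}\in\mathbb F$. Suppose that $\dim V<e$.

**Conjugates.** Choose a number field $k$ of the universe, of standard degree, over which $V$ is defined and which contains these quotients for a basis of $D$. The conjugates of $z$ over $k$ are Zariski dense in $V$. Indeed, the polynomials of a given standard degree that vanish on them form a Galois-stable space. This space has a basis over $k$, and the basis vanishes on $V$.

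By Ramsey's theorem and saturation, there are conjugates $z_0,z_1,\dots$ that are indiscernible over $n$ and are independent generic points of $V$ over a finitely generated field of definition. A proper subvariety of $V$ contains only finitely many of them. The points $P_i=z_i/z_0$ satisfy $(P_i^\chi)^n=P_i^{\sigma\chi}$.

Apply Section 5.2 to $P_1$, writing the subscript $a$ for the scale $n^a$. By indiscernibility, every quotient $z_i/z_{i'}$ with $i\ne i'$ gives the same spaces $\Lambda_{\le a}$ and $\Lambda_{<a}$.

Moreover, $\prod_iP_i^{\chi_i}$ has height $O(n^a)$ only if every $\chi_i$ lies in $\Lambda_{\le a}$. To see this, space out the indices, move one of them, and divide the two products. The same holds for $o(n^a)$. So the main chain of $(P_1,\dots,P_M)$ consists of $M$ copies of the main chain of $P_1$.

For any subspace $\Lambda'\subseteq\Lambda$, its values at $P_1,\dots,P_M$ have transcendence degree $M\operatorname{rk}_V(\Lambda')+O(1)$, uniformly in the standard integer $M$.

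**A minimal configuration.** Let $\bar R\subseteq\bigoplus_a\Lambda_a$ be the space of leading forms of the main chain. For a graded subspace $\Lambda'$, put
$$d_a(\Lambda')=\operatorname{rk}_V(\Lambda_{<a}+\Lambda'_a)-\operatorname{rk}_V(\Lambda_{<a}),\qquad \operatorname{ex}(\Lambda')=\sum_ad_a(\Lambda')-\dim(\bar R\cap\Lambda').$$
Lemma 12, applied to $(P_1,\dots,P_M)$, gives
$$M\operatorname{ex}\Big(\bigoplus_a\Lambda_a\Big)\le M(\dim V-e)+O(1).$$
Hence some graded $\Lambda'$ has negative excess. Take a minimal one, and put $\bar R'=\bar R\cap\Lambda'$ and $d'=\sum d_a(\Lambda')$.

We have $\Lambda'_0\neq0$. Otherwise Lemma 11, applied to the values of $\Lambda'$ at $P_1,\dots,P_M$, would give $M\dim\bar R'<Md'+O(1)$ for all $M$.

Let $Y_0\subseteq G_0$ be the closure of the image of $V/z_0$ under the characters $\Lambda'_0$. It lies in no coset. Also $Y_0\ne G_0$, since otherwise deleting $\Lambda'_0$ would not increase the excess.

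For each $a\ge1$ with $\Lambda'_a\neq0$, let $Y_a$ be the closure of the image of $V/z_0$ under $\Lambda_{<a}+\Lambda'_a$. Let $X_a$ be a component of its generic fibre over the characters $\Lambda_{<a}$. The images of the $P_i$ are dense in $Y_a$ and have height $O(n^a)$. So $Y_a$ is defined over $\mathbb K_{O(n^a)}$, and this also holds for $a=0$.

By minimality and Lemma 5, the space $\bar R'$ has rank $d'$ on $Y_0\times\prod X_a$, and rank at least $d'+1$ on $G_0\times\prod X_a$. So there are a coordinate subtorus $S\subseteq G_0$ of dimension one, and $d'+1$ elements of $\bar R'$ that are algebraically independent on $S\times Y_0\times\prod X_a$.

**The contradiction.** For each factor with $a\ge1$, adjoin a transcendence basis chosen from $\Lambda_{<a}$, viewed as characters of that factor. We now have $\dim Y+1$ characters that are algebraically independent on $S\times Y$, where $Y=\prod_{a\geq 0}Y_a$.

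Take $w_a=n^{m-a}$ and $\mathfrak h=n^m$, where $m$ is the largest index. At the image of each $P_i$ in $Y$ we have $h_\varphi=o(\mathfrak h)$. This follows from (2) for the elements of $\bar R'$, and from the definition of $\Lambda_{<a}$ for the other characters. All but finitely many of these images lie in $\prod Y_a^\circ$. This contradicts Proposition 10(b). ∎

## 7 The transversal case

We prove Lemma 8. It suffices to find the required point in every nonprincipal ultrapower over $\mathbb N$ of a transitive model, with $n$ the class of the identity sequence. In such a universe, (1) holds for all multiplicatively independent tuples.

### 7.1 Strong fields

Let $\mathbb Q[t]$ act on $\mathbb K^\times\otimes\mathbb Q$, with $t$ acting as the $n$th power. For subspaces $A\subseteq A'$ with finite-dimensional quotient, put
$$\delta(A'/A)=\operatorname{td}(A'/A)+\operatorname{rank}_{\mathbb Q[t]}\big(\mathbb Q[t]A'/\mathbb Q[t]A\big)-\dim(A'/A).$$
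This is additive in towers. Call $A$ *strong* if $\delta(A'/A)\ge0$ for all such $A'$.

A *strong field* is a countable algebraically closed field $B\ni n$ with $B^\times$ strong. Write $\langle B^\times\rangle$ for the $\mathbb Z[t]$-module generated by $B^\times$. Strongness has the following meaning. If $z$ is multiplicatively independent modulo $B^\times$ and satisfies $r$ independent relations $z^\rho\in\langle B^\times\rangle$, with $\rho\in\mathbb Z[t]^N$, then $\operatorname{td}(z/B)\ge r$.

**Lemma 15.**

(i) *The span of $n$ is strong.*

(ii) *Let $A$ be strong, and let $B$ be the algebraic closure of the field it generates. Then $B^\times$ is strong, and $\mathbb Q$-independent elements of $B^\times/A$ are $\mathbb Q[t]$-independent modulo $\mathbb Q[t]A$.*

(iii) *Every countable set lies in a strong field.*

*Proof.* (i) Let $\Lambda\ni n$ be finite-dimensional, and put $D_j=\Lambda+t\Lambda+\dots+t^j\Lambda$. Adjoining an $n$th power does not increase $\delta$, so $\delta(\Lambda)\ge\delta(D_{j+1})$. For large $j$, the rank of $\mathbb Q[t]\Lambda$ is $\dim D_{j+1}-\dim D_j$. Hence (1), applied to a basis of $D_j$, gives $\delta(D_{j+1})\ge1$. The span of $n$ has $\delta=1$.

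(ii) For $A\subseteq A'\subseteq B^\times$ the transcendence degree is zero. So strongness forces $\delta(A'/A)=0$, which is the independence statement. Any finite tuple has the same $\delta$ over $B^\times$ as over a sufficiently large such $A'$, and additivity shows that this is nonnegative.

(iii) Adjoin the elements one at a time. Each time, pass to a finite-dimensional extension that contains the element and minimises $\delta$, and then apply (ii). Unions of chains of strong spaces are strong. ∎

A *system* over $B$ consists of an irreducible $W\subseteq\mathbb G_m^N$ over $B$, lying in no coset, and equations
$$z^{\rho_i}=c_i\qquad(1\le i\le r,\quad \rho_i\in\mathbb Z[t]^N,\quad c_i\in\mathbb K^\times).$$
We require the forms $d\log\rho_i(n)$ to be independent on $W$. Let $R$ be the $\mathbb Q(t)$-span of the $\rho_i$. A solution is *generic* if it is a generic point of $W$ over $B$.

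We may *change basis* as follows. Suppose that $M\rho_i=\sum_jq_{ij}\rho'_j$, where $M$ is a positive integer, $q_{ij}\in\mathbb Z[t]$, and $\rho'_1,\dots,\rho'_r\in\mathbb Z[t]^N$. Substitute $z=z'^M$, replace $W$ by a component of its preimage, and choose $c'$ with $\prod_j c_j'^{\,q_{ij}}=c_i$. Generic solutions of $z'^{\rho'_j}=c'_j$ give generic solutions of the original system.

### 7.2 Systems without rational vectors

Suppose that $r=\dim W=d\ge1$ and that $R$ contains no nonzero rational vector. We first arrange the characters by the speed at which they vary with the $c_i$. The minimisation below follows Murota's treatment of degrees of determinants [15].

A *level function* is an increasing filtration $(\Lambda_{\le j})_{j\in\mathbb Z}$ of $\Lambda$, which is zero for small $j$ and is $\Lambda$ for large $j$. Extend it to $\Lambda\otimes\mathbb Q(t)$ and its exterior powers by giving $t$ level $1$.

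The *leading form* of $\rho=\sum_at^a\eta_a$ is the sum of the classes $[\eta_a]\in\Lambda_j=\Lambda_{\le j}/\Lambda_{<j}$ over those $a$ for which $a+\operatorname{lev}\eta_a$ is maximal. Row reduction gives a basis $\rho_1,\dots,\rho_d\in\mathbb Z[t]^N$ of the module $R\cap\mathbb Q[t]^N$ whose leading forms are independent. Let $\bar R$ be their span, and let $\ell_i$ be the level of $\rho_i$.

Put $d_j=\operatorname{rk}_W(\Lambda_{\le j})-\operatorname{rk}_W(\Lambda_{<j})$ and
$$\Phi=\operatorname{lev}(\rho_1\wedge\dots\wedge\rho_d)-\sum_jjd_j=\sum_i\ell_i-\sum_jjd_j.$$
Write $\deg(f_1,\dots,f_d)$ for the degree of the map from $W$ given by $d$ functions, and put $\Delta=\deg(\rho_1,\dots,\rho_d)\ge1$. This degree is an intersection number of base-point-free divisors, and it is subadditive in each argument under multiplication.

Expand in a basis of characters adapted to the filtration. Any $d$ algebraically independent basis characters have total level at least $\sum jd_j$. We obtain
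$$\Delta=O(n^\Phi),\qquad\deg\big(\chi,(\rho_i)_{i\ne j}\big)=O\big(n^{\Phi+\operatorname{lev}\chi-\ell_j}\big).\tag{3}$$

**Lemma 16.** *There is a level function for which $\Delta\asymp n^\Phi$ and no nonzero element of $\bar R$ lies in a single $\Lambda_j$.*

*Proof.* By (3), $\Phi\ge0$. Choose a level function minimising $\Phi$.

For a graded subspace $\Lambda'$, consider lowering the levels of a lift of $\Lambda'$ by one. This decreases $\sum\ell_i$ by at least $\dim(\bar R\cap\Lambda')$. It decreases $\sum jd_j$ by exactly
$$\sum_j\big(\operatorname{rk}_W(\Lambda_{<j}+\Lambda'_j)-\operatorname{rk}_W(\Lambda_{<j})\big).\tag{4}$$
By minimality, (4) is at least $\dim(\bar R\cap\Lambda')$.

If some nonzero $\chi\in\bar R$ lies in a single $\Lambda_j$, lower it. This keeps $\Phi$ minimal. It also leaves the quotient level function on $\mathbb Q(t)^N/R$ unchanged, because $\chi$ is congruent modulo $R$ to an element of lower level. Since $\Lambda$ injects into this quotient, all levels stay bounded below. So the process stops, and the second assertion holds.

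Let $E_j$ be the algebraic closure of the field generated over $B$ by $\Lambda_{\le j}$ on $W$. Let $X_j$ be the locus over $E_{j-1}$ of a lifted basis of $\Lambda_j$. By (4) and Lemma 5, the leading forms of the $\rho_i$ are algebraically independent on $\prod X_j$.

As in (L1), we obtain valuations $\nu_j$ of $E_j$, trivial on $E_{j-1}$ and of rational rank $d_j$, such that the matrix of values of the leading forms under $\bigoplus\nu_j$ is nonsingular. The residue field of $\nu_j$ is $E_{j-1}$. We can therefore compose the $\nu_j$, starting from the highest level, to obtain a valuation $\nu$ of rational rank $d$.

In the matrix $(\nu(\rho_i))$, multiply row $i$ by $t^{-\ell_i}$ and the $j$th block of columns by $t^j$. As $t\to\infty$, the result tends to the nonsingular matrix above. So $\det(\nu(\rho_i))$ has degree $\Phi$ in $t$. Now (L1) and (L2) give $\Delta\gtrsim n^\Phi$. ∎

**Proposition 17.** *If $R$ contains no nonzero rational vector, then the system has a generic solution.*

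*Proof.* The case $N=0$ is trivial. Adjoining the coordinate $1+z_1$ if necessary, assume that $\dim W<N$.

While $r<\dim W$, add an equation $z^\rho=1$ that keeps the forms independent and keeps $R$ free of rational vectors. The first requirement excludes a proper subspace. The second holds if the image of $\rho$ in $\mathbb Q(t)^N/R$ has two coordinates whose ratio has sufficiently large degree. So we may assume that $r=\dim W=d$.

Change to the basis of Lemma 16, ordered so that $\ell_1\le\dots\le\ell_d$. This does not affect the ranks $\operatorname{rk}_W$. Enlarge $B$ to a strong field containing the $c_i$. Choose a nonzero $J\in B[W]$ such that, where $J\ne0$, the variety $W$ is smooth and the $d\log\rho_i(n)$ form a basis of the cotangent space.

Let $\mathbb L_j$ be the algebraic closure of $\mathbb K(\gamma_{j+1},\dots,\gamma_d)$, formed in the universe, where the $\gamma_i$ are indeterminates. We prove the following by induction on $j$.

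> For each nonzero $g\in B[W]$, the equations $z^{\rho_i}=c_i$ ($i\le j$) and $z^{\rho_i}=\gamma_i$ ($i>j$) have $(1-o(1))\Delta$ solutions in $W(\mathbb L_j)$ with $gJ\neq0$.

The case $j=0$ is clear. The case $j=d$ gives the proposition, by saturation.

**Good sheets.** For the inductive step put $\gamma_j=c_j(1+\varepsilon)$. A *sheet* is a solution with $J\ne0$ in the universe's field of Puiseux series in $\varepsilon$ over $\mathbb L_j$. Let $v$ be the valuation of this field. Call a sheet $P$ *good* if it is generic on $W$ over $B$, and
$$v(P^\chi-b)\le n^{-1/2}\quad\text{for all }b\in B^\times\text{ and all }\chi\ne0\text{ of level below }\ell_j.\tag{5}$$

Each of these countably many conditions fails for only $o(\Delta)$ sheets. For genericity, this is the inductive hypothesis. For (5), sum $\max(0,v(P^\chi-b))$ over the sheets with $P^\chi\ne b$. The sum is at most the degree of $\chi$ on the curves through these sheets cut out by the other $d-1$ equations. By (3) and Lemma 16, this degree is $O(\Delta/n)$.

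By saturation, every set of $\gtrsim\Delta$ sheets in the universe contains a good sheet. It therefore suffices to show that each good sheet $P$ converges, as $\varepsilon\to0$, to a point that is generic on $W$ over $B$. At such a point $J\neq0$, so distinct sheets have distinct limits.

**The valuation is infinitesimal on $B(P)^\times$.** Suppose not. Coarsen $v$ by treating infinitesimal values as zero, and let $\Bbbk$ be the residue field. The derivations $\partial_0=\varepsilon\,\partial/\partial\varepsilon$ and $\partial_i=\gamma_i\,\partial/\partial\gamma_i$, for $i>j$, do not decrease $v$. They act on $\Bbbk$, with common constants $\mathbb K$.

Let $\Lambda_B\subseteq\Lambda_{\mathbb K}\subseteq\Lambda_\Bbbk$ consist of the characters whose residues at $P$ lie in $B^\times$, $\mathbb K^\times$ and $\Bbbk^\times$. Let $R^*$ be the span of $\rho_1,\dots,\rho_j$. For a rational subspace $\Lambda'$, write $r(\Lambda')=\dim(R\cap\Lambda')$ and $r^*(\Lambda')=\dim(R^*\cap\Lambda')$.

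First, $r^*(\Lambda_B)=0$. Indeed, a nonzero polynomial vector in $R^*\cap\Lambda_B$ has all its coefficients in $\Lambda_B$ and of level at most $\ell_j$. Its leading form involves two levels. So some nonzero coefficient has level below $\ell_j$, contradicting (5).

The residues of $\Lambda_{\mathbb K}$ satisfy the relations in $R^*\cap\Lambda_{\mathbb K}$, with values in $\langle B^\times\rangle$. Since $B$ is strong, they have transcendence degree at least $r^*(\Lambda_{\mathbb K})$ over $B$.

Next apply Lemma 4 to the residues of $\Lambda_\Bbbk$. In $\Bbbk$, all our derivations annihilate $R^*$, and $\partial_0$ annihilates $R$. On $R/R^*$, the logarithmic derivatives $\partial_i$ have full rank. Let $\iota=1$ if $\partial_0$ is nonzero on the residue of some character in $\Lambda_\Bbbk$, and $\iota=0$ otherwise. These residues then have transcendence degree over $\mathbb K$ at least
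$$\big(r^*(\Lambda_\Bbbk)-r^*(\Lambda_{\mathbb K})\big)+\big(r(\Lambda_\Bbbk)-r^*(\Lambda_\Bbbk)\big)+\iota.$$

Let $s=\dim\Lambda/\Lambda_\Bbbk$. Add the two bounds, and apply Abhyankar's inequality to the nontrivial coarsened valuation on $B(P)$:
$$d-\max(s,1)\ \ge\ r(\Lambda_\Bbbk)+\iota\ \ge\ d-s+\iota.$$
So $s\ge1$, $\iota=0$ and $r(\Lambda_\Bbbk)=d-s$. The last equality says that $R$ and $\Lambda_\Bbbk$ span $\mathbb Q(t)^N$.

Since $\iota=0$, we have $v(P^\chi)=0$ exactly for $\chi\in\Lambda_\Bbbk$. Also $v(P^{\rho_i})=0$ for all $i$. Hence $v$ vanishes on all characters, contradicting $s\ge1$.

**Convergence.** Express $d\log z_k$ in the basis $d\log\rho_i(n)$, with coefficients in $B(W)$. At $P$ these coefficients are zero or have infinitesimal valuation. Hence $v(\partial_0P_k/P_k)>1/2$ for every $k$, and $P=a(1+O(\varepsilon^{1/2}))$ for some $a\in W(\mathbb L_j)$. For nonzero $g\in B[W]$ the valuation $v(g(P))$ is infinitesimal, so $g(a)\neq0$. This completes the induction. ∎

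### 7.3 General systems

Call a system over $B$ *free* if all $c_i$ lie in $\langle B^\times\rangle$, and no nonzero rational vector equals $\sum q_i\rho_i$ with $q_i\in\mathbb Q[t]$ and $\prod c_i^{q_i}\in B^\times$. Changes of basis that keep the $\mathbb Q[t]$-span preserve freeness.

**Proposition 18.** *A free system over a strong field has a generic solution.*

*Proof.* We use induction on $\dim W$. Let $\Lambda_0$ be the space of rational vectors in $R$, of dimension $s$. By Proposition 17 we may assume that $s\ge1$. Change coordinates and basis so that $\Lambda_0$ corresponds to the first $s$ coordinates, and the first $s$ equations involve only these.

The solutions $u\in\mathbb G_m^s$ of these equations form a translate of a group $\Gamma$ that is finite in the universe. Let $\chi\in\Lambda_0$ be nonzero.

- If $\chi(\Gamma)$ has infinite order, each condition $u^\chi=b$ excludes an infinitesimal proportion of the solutions.
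- Otherwise a standard multiple of $\chi$ is an integer combination of the $\rho_i(n)$. A rational function taking an integer value at $n$ is a polynomial, so $\chi$ lies in the $\mathbb Q[t]$-span of the $\rho_i$. Then $u^\chi\notin B$ by freeness.

By saturation, some solution $u$ is multiplicatively independent modulo $B^\times$. Strongness gives $\operatorname{td}(u/B)=s$, so $\delta(u/B^\times)=0$. Thus the span $A$ of $B^\times$ and $u$ is strong, and so is the field $B_1=\overline{B(u)}$.

The projection of $W$ to $\mathbb G_m^s$ is dominant, since $\Lambda_0\subseteq R$. Let $W_1$ be a component of the fibre over $u$. Let $\Lambda_1$ be the space of characters constant on $W_1$, and write $b^\chi\in B_1$ for their values. Substituting these values in the remaining equations gives a system over $B_1$, whose forms are still independent.

This system is free. Otherwise some $\rho\in R$ would have the form $\chi+\eta$, with $\chi\notin\Lambda_1$ rational, $\eta\in\Lambda_1[t]$, and $b^\eta\in\langle B^\times\rangle B_1^\times$. The space $\Lambda_1/\Lambda_0$ injects into $B_1^\times/A$. So by Lemma 15(ii), $\eta$ is congruent to a rational vector $\eta_0$ modulo $\Lambda_0[t]$. Then $\chi+\eta_0$ is a rational vector of $R$ outside $\Lambda_0$, which is impossible.

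By induction the new system has a generic solution over $B_1$. It is generic on $W$ over $B$. ∎

*Proof of Lemma 8.* By Lemma 15, $B=\overline{\mathbb Q(n)}$ is a strong field, and $B^\times\otimes\mathbb Q[t]$ injects into $\mathbb K^\times\otimes\mathbb Q$. Let $W$ be a component of the fibre of $V$ over $t=n$. In the equations $x_i=y_i^n$, substitute the values of the characters that are constant on $W$. By transversality we obtain a system over $B$.

Suppose that it is not free. Then in some nonzero combination $\sum_at^a(x_{\chi_a}-ty_{\chi_a})$, the coefficient of every positive power of $t$ is a character whose value on $W$ is a root of unity. The top coefficient is $-y_\chi$ for some $\chi\neq0$, which contradicts transversality.

Proposition 18 now gives a solution $(n,y,y^n)$ that is generic on $V$ over $\overline{\mathbb Q}$. ∎

## A Additional Material for Section 5

### A.1 Results from Diophantine geometry

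Let $Y$ be a $d$-dimensional variety over a number field. For a nonzero rational function $f$, let $\bar D(f)$ be the pullback of the canonically metrised $\mathcal O(1)$ on $\mathbb P^1$, on a projective model where $f$ is a morphism. It is a nef adelic line bundle with height function $h\circ f$. A real number $\kappa$ denotes the trivial bundle with constant height $\kappa$, supported at the archimedean places. Sums over places carry their normalised weights.

**(H1)** The arithmetic intersection number $\langle f_0,\dots,f_d\rangle=\bar D(f_0)\cdots\bar D(f_d)$ is nonnegative and symmetric. In each argument it is invariant under inversion and subadditive under multiplication.

**(H2)** For characters $\varphi_0,\dots,\varphi_d$, this number is the sum $m(F)$ over all places of the logarithmic Mahler measures of an equation $F$ of the divisor $\varphi_*Y$ [8, 14]. It is zero if the image has smaller dimension. The function $m$ is nonnegative and additive, and does not increase on passing to a face polynomial. Pushing the divisor forward by the $w$th power map multiplies $m$ by $w^{d+1}$.

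**(H3)** If $F$ is irreducible over $\overline{\mathbb Q}$ and defines a hypersurface of the torus that is not a coset, then $m(F)\ge c>0$. The constant $c$ is explicit and depends only on the degree and the number of variables [1, 8].

**(H4)** If $\bar L,\bar M$ are nef and $\bar L^{d+1}>(d+1)\bar L^d\bar M$, then some positive multiple of $\bar L-\bar M$ has a nonzero section of norm at most $1$ at all places [20; 21, Theorem 5.2.2].

Let $F\neq0$ be a polynomial on $\prod\mathbb A^{d_j}$ of degree at most $N_j$ in the $j$th block. Its *index* at a point is the least value of $\sum|\iota_j|/N_j$ over the multi-indices $\iota$ of its nonzero Taylor coefficients there.

**Lemma 19** (Product theorem). *For each $\eta>0$ there is an explicit $C$, depending only on $\eta$ and the $d_j$, with the following property. If $N_j/N_{j+1}\ge C$ for all $j$, then the points of index at least $\eta$ lie in at most $C$ proper product subvarieties $\prod Z_j$. These satisfy $\deg Z_j\le C$ and $N_jh(Z_j)\le C(\sum_iN_i+h(F))$.*

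*Proof.* Put $\epsilon=\eta/(d+2)$, where $d=\sum d_j$, and let $Z_\sigma$ be the locus of index greater than $\sigma$. By counting dimensions, each point in question lies on a common component $Z$ of $Z_\sigma$ and $Z_{\sigma+\epsilon}$, for some $\sigma\in\{0,\epsilon,\dots,d\epsilon\}$. By Evertse's form of Faltings' theorem [10, Theorems 1 and 2], $Z$ is a product with the stated bounds. If there is only one block, add a dummy one.

It remains to count these components. Let the factors of $Z$ have codimensions $s_j$, with sum $s$. The derivatives defining $Z_\sigma$ have index at least $\epsilon$ along $Z$. So their ideal has multiplicity at least $\prod(\epsilon N_j)^{s_j}$ there. Intersect $s$ general combinations of these derivatives with $d_j-s_j$ general hyperplanes in each factor. Bézout's theorem shows that there are at most $s!\,\epsilon^{-s}$ components of each type $(s_j)$. ∎

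### A.2 Proof of Proposition 10

Put $\Pi=\prod w_j^{d_j}$ and
$$\bar L=\sum_i\bar D(\varphi_i),\qquad\bar A=\sum_jw_j\sum_{x\text{ a coordinate of }G_j}\bar D(x).$$

**Step 1: intersection numbers.** Expand in the coordinates, using (H1). A nonzero geometric term takes $d_j$ coordinates from each factor. A nonzero arithmetic term takes one more from some factor $j$, and is $O(\mathfrak h/w_j)$ by (H2). Hence all geometric intersection numbers of $L$ and $A$ are $O(\Pi)$, and all arithmetic ones are $O(\mathfrak h\Pi)$.

In case (a), choose limit tori $T_j$ of $Y_j$ such that $\psi$ is an isogeny on $\prod T_j$. By (L2),
$$L^d\ge\deg(\varphi|_Y)\ge\Pi.$$

In case (b), we claim that $\bar L^{d+1}\gtrsim\mathfrak h\Pi$. By (L1), $\psi$ is an isogeny on $S\times T_0\times T'$, where $T_0$ and the factors of $T'=\prod_{j\ge1}T_j$ are limit tori. By (H1), we may replace the $\psi_i$ by independent integer combinations. So assume that $\psi_0,\dots,\psi_{d_0}$ are trivial on $T'$ and that the others restrict to an isogeny on $T'$.

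Let $\chi:G_0\to\mathbb G_m^{d_0+1}$ be the restriction of $(\psi_0,\dots,\psi_{d_0})$. It is an isogeny on $S\times T_0$. Hence it is surjective, and generically finite on $Y_0$. Therefore $\chi(Y_0)$ is dense in a hypersurface of standard degree that is not a coset.

Degenerate $\prod_{j\ge1}Y_j$ so that a translate $cT'$ is a component of the limit. By (L2), a face polynomial of the equation of $\varphi_*Y$ is divisible by the equation of $\varphi_*(Y_0\times cT')$. This last divisor is a cylinder over a translate of $[w_0]_*\chi_*Y_0$, with multiplicity at least $\prod_{j\ge1}w_j^{d_j}$. By (H2) and (H3),
$$\langle\varphi_0,\dots,\varphi_d\rangle\gtrsim w_0^{d_0+1}\prod_{j\ge1}w_j^{d_j}=\mathfrak h\Pi.$$
This proves the claim.

**Step 2: a small section.** Take a small standard rational $\epsilon>0$. In case (a), apply (H4) to $\bar L+\kappa$ and $\epsilon\bar A$, where $\kappa$ is a large standard multiple of $\mathfrak h$. Its hypothesis holds because
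$$\kappa L^d>\epsilon\big(d\kappa L^{d-1}A+\bar L^d\bar A\big).$$
In case (b), apply (H4) to $\bar L$ and $\epsilon(\bar A+\mathfrak h)$, and put $\kappa=-\epsilon\mathfrak h$.

In both cases we obtain an integer $T$ of the universe and a nonzero regular function $f$ on $Y$. At every place $v$ and every $v$-adic point $Q$ of $Y$, it satisfies $\log|f(Q)|_v\le Tg_v(Q)$, where
$$g_v=\sum_i\log^+|\varphi_i|_v-\epsilon\sum_jw_j\sum_x\log^+|x|_v+\kappa\,\mathbf 1_{v\mid\infty}.\tag{6}$$

Let $P$ violate the desired bound, and put $U=\mathfrak h+h_w(P)$. In both cases
$$\sum_vg_v(P)=h_\varphi(P)-\epsilon h_w(P)+\kappa\le-\epsilon U/2.\tag{7}$$

**Step 3: the index of $f$.** By Noether normalisation, choose homomorphisms $\tau_j:G_j\to\mathbb G_m^{d_j}$ that are finite on $Y_j$. Remove from $Y_j$ the points where $\tau_j$ is not étale, and those where the minimal polynomial of some coordinate over $\tau_j$ has a multiple root. Assume that $P$ avoids these points.

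Use the local parameters $\theta_j=\tau_j/\tau_j(P)-1$. For a coordinate $x$ of $G_j$, the function $\xi=x/x(P)-1$ satisfies an equation
$$\xi=\sum b_{\alpha l}\,\theta_j^\alpha\xi^l,$$
in which each term has $\alpha\ne0$ or $l\ge2$. The finitely many coefficients have height $O(U/w_j)$, uniformly in $P$. Let $B_{jv}$ be the maximum of $1$ and their absolute values at $v$, over all coordinates $x$.

Rescale $\theta_j$ by $B_{jv}^{-2}$ and $\xi$ by $B_{jv}^{-1}$, and apply the implicit function theorem. At a finite place, $\xi$ is analytic on $|\theta_j|<B_{jv}^{-2}$, with $|\xi|<1$. At an archimedean place it is analytic on $|\theta_j|\le\delta B_{jv}^{-2}$, with $|\xi|=O(\delta)$, for small standard $\delta$. On these polydiscs $g_v$ is constant at finite places, and varies by $O(\delta w_0)$ at archimedean ones.

Suppose that the Taylor coefficient of $f$ at $\theta^\iota$ is nonzero. Cauchy's estimate, the product formula and (7) give
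$$0\le-\epsilon TU/2+O(\delta Tw_0)+\sum_j|\iota_j|\big(O(U/w_j)+\log(1/\delta)\big).$$
Since $w_j\le U$, a sufficiently small standard $\delta$ yields
$$\sum_j\frac{|\iota_j|}{Tw_j}\ge\eta,$$
with a standard $\eta>0$ that does not depend on $P$.

**Step 4: the product theorem.** Let $F\neq0$ be the norm of $f$ under the finite map $\tau=\prod\tau_j$. It is a Laurent polynomial. Since $F/f$ is regular on $Y$, the bound of Step 3 also holds for the Taylor coefficients of $F$ at $\tau(P)$.

The coordinates of $G_j$ and their inverses satisfy monic equations over the Laurent polynomials in $\tau_j$, with coefficients in $\mathbb K_{O(\mathfrak h/w_j)}$. Combine these equations with (6). The growth of $F$ shows that its degree in $\tau_j$ is $O(Tw_j)$. Its size on the unit polycircles shows that its height is $O(T\mathfrak h)$.

Clear denominators, and apply Lemma 19 with $N_j\asymp Tw_j$. We obtain a standard finite number of proper subvarieties of the spaces $\mathbb A^{d_j}$, independent of $P$, one of which contains the corresponding $\tau_j(P)$. Each has standard degree and height $O(\mathfrak h/w_j)$, so it is defined over $\mathbb K_{O(\mathfrak h/w_j)}$. Removing their preimages, together with the points excluded in Step 3, gives the sets $Y_j^\circ$. ∎

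## References

1. F. Amoroso, S. David. Minoration de la hauteur normalisée dans un tore. *J. Inst. Math. Jussieu* 2, 2003.
2. F. Amoroso, D. Masser, U. Zannier. Bounded height in pencils of finitely generated subgroups. *Duke Math. J.* 166, 2017.
3. J. Ax. On Schanuel's conjectures. *Ann. of Math.* 93, 1971.
4. C. Baier, F. Funke, S. Jantsch, T. Karimov, E. Lefaucheux, F. Luca, J. Ouaknine, D. Purser, M. A. Whiteland, J. Worrell. The Orbit Problem for parametric linear dynamical systems. *CONCUR*, 2021.
5. M. Bays, J. Kirby, A. J. Wilkie. A Schanuel property for exponentially transcendental powers. *Bull. London Math. Soc.* 42, 2010.
6. J. Bell. An undecidable problem in dynamics. arXiv:2610.22123, 2026.
7. E. Bombieri, D. Masser, U. Zannier. Intersecting a curve with algebraic subgroups of multiplicative groups. *Int. Math. Res. Not.*, 1999.
8. S. David, P. Philippon. Minorations des hauteurs normalisées des sous-variétés des tores. *Ann. Scuola Norm. Sup. Pisa* 28, 1999.
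9. G. A. Dill, F. Gallinaro. Likely intersections in powers of the multiplicative group. arXiv:2506.07550, 2025.
10. J.-H. Evertse. An explicit version of Faltings' Product Theorem and an improvement of Roth's lemma. *Acta Arith.* 73, 1995.
11. P. Habegger. On the bounded height conjecture. *Int. Math. Res. Not.*, 2009.
12. R. Kannan, R. J. Lipton. Polynomial-time algorithm for the orbit problem. *J. ACM* 33, 1986.
13. D. Maclagan, B. Sturmfels. *Introduction to Tropical Geometry*. AMS, 2015.
14. V. Maillot. Géométrie d'Arakelov des variétés toriques et fibrés en droites intégrables. *Mém. Soc. Math. Fr.* 80, 2000.
15. K. Murota. Computing the degree of determinants via combinatorial relaxation. *SIAM J. Comput.* 24, 1995.
16. OpenAI. The abelian Zilber–Pink conjecture. Preprint, github.com/openai/math, 2026.
17. A. Ostafe, I. Shparlinski. On the Skolem problem and some related questions for parametric families of linear recurrence sequences. arXiv:2005.06713, 2020.
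18. G. Rémond. Sur les sous-variétés des tores. *Compositio Math.* 134, 2002.
19. S. Yang, X. Zhong. Dynamical GCD problems and a variant of the dynamical Mordell–Lang conjecture. arXiv:2602.18302, 2026.
20. X. Yuan. Big line bundles over arithmetic varieties. *Invent. Math.* 173, 2008.
21. X. Yuan, S.-W. Zhang. Adelic line bundles on quasi-projective varieties. arXiv:2105.13587, 2021.
22. B. Zilber. Raising to powers in algebraically closed fields. *J. Math. Log.* 3, 2003.
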